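\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\gb}{\bar g}

\begin{document}

\title[Ricci flows with small Ricci curvature]
{A Short Construction of Ricci Flows on Manifolds with Small Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of F.~He's existence theorem for the Ricci flow on complete manifolds whose curvature may grow quadratically, and whose Ricci curvature is exponentially small where the full curvature is large. We solve the Ricci--DeTurck equation by a contraction in a H\"older space with a time-dependent weight. The only global estimate is one application of the maximum principle to a linear equation. The proof does not use the hypothesis on the second derivative of the Ricci curvature, and it gives an explicit existence time. He's doubling-time and transfer-rate estimates follow from the same construction.
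\end{abstract}

\maketitle

\section*{Introduction}

How long a solution of the Ricci flow
\[
\frac{\partial}{\partial t}g=-2Ric
\]
exists is usually estimated through the full curvature tensor. If a complete initial metric has $|Rm|\le\kappa$, then by Hamilton \cite{Ham} and Shi \cite{Shi} there is a solution with $|Rm|<2\kappa$ up to time $c(n)/\kappa$. This says nothing when the curvature is unbounded, although a Ricci-flat metric is stationary whatever its curvature. He \cite{He} proved three theorems which exploit the smallness of $Ric$, and the purpose of this note is to derive them by a simpler method. The first concerns closed manifolds.

\begin{thm}[He]\label{thm:doubling}
Let $(M^n,g)$ be closed, and let $\kappa>0$, $A\ge0$. Assume $|Rm|\le\kappa$ and $|\nabla^mRic|\le(n-1)\kappa^{1+m/2}e^{-A\kappa}$ for $m=0,1$. Then the Ricci flow starting from $g$ exists and satisfies $|Rm|<2\kappa$ up to time $c(n)\max\{A,1/\kappa\}$.
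\end{thm}

The main theorem of \cite{He} lets the curvature bound vary from point to point. It is formulated with the following scale.

\begin{defn}\label{def:rho}
Let $\rho_x$ be the largest $r$ such that $|Rm|\le r^{-2}$ and $|\nabla^mRic|\le(n-1)r^{-2-m}$, $m=1,2$, hold on $B(x,r)$.
\end{defn}

\begin{thm}[He]\label{thm:main}
Let $(M^n,g)$ be complete, and let $\alpha,\beta,\gamma>0$. Assume that for all $x,y\in M$:

(i) $|\nabla^mRic|(x)\le(n-1)\rho_x^{-2-m}e^{\beta-\alpha\rho_x^{-2}}$ for $m=0,1$;

(ii) $|\rho_x^{-2}-\rho_y^{-2}|\le\gamma$ if $d(x,y)<\rho_x+\rho_y$.

\noindent Then there is a smooth complete Ricci flow $g(t)$ on $M\times[0,T_0]$ with $g(0)=g$, where
\[
T_0=c(n)\min\Big\{\frac{\alpha}{1+\beta},\frac1\gamma\Big\}.
\]
It satisfies $\frac12g\le g(t)\le2g$, and its curvature grows at most quadratically, uniformly in $t$.
\end{thm}

\begin{rem}
In \cite{He} both theorems also require the smallness hypothesis for $m=2$, and $T_0$ is stated to be a positive function of $n,\alpha,\beta,\gamma$. The round sphere with $\rho^{-2}=\beta/\alpha$ shows that the term $\alpha/(1+\beta)$ has the right order for $\beta\ge1$.
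\end{rem}

Other existence theorems for unbounded curvature are due, among others, to Xu \cite{Xu} and Hochard \cite{Hoc} under noncollapsing conditions, to Cabezas-Rivas and Wilking \cite{CW} under nonnegative complex sectional curvature, and to Giesen and Topping \cite{GT} on surfaces. Some hypothesis is needed when $n\ge3$, since Peachey \cite{Pea} has constructed complete metrics from which no complete Ricci flow starts.

The only earlier proof of Theorem \ref{thm:main} known to us is the original one. It takes a limit of Yang's local Ricci flows $\partial_tg=-2\chi^2Ric$ \cite{Yang}. These degenerate where $\chi$ vanishes, so Shi-type estimates for $Rm$ and for $Ric$ have to be developed for them by Moser iteration. The proof also needs a cover of bounded multiplicity, cut-off functions with three derivatives controlled along the flow, and a continuity argument that closes all these estimates together.

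None of those steps occurs below. After rescaling, the hypotheses provide a slowly varying function $K\ge1$ with $|Rm|\le K$ and $|Ric|,|\nabla Ric|\le\epsilon e^{-K}$. In DeTurck's gauge \cite{DeT} the change $h$ of the metric satisfies
\[
(\partial_t-\Delta_L)h=-2Ric+Q(h),\qquad h(0)=0,
\]
where $\Delta_L$ and $Ric$ belong to the initial metric and $Q$ is quadratic. The curvature term in $\Delta_L$ can amplify $h$ at a rate comparable to $K$, so we measure $h$ against
\[
w=e^{(\Lambda t-1)K}.
\]
For a suitable $\Lambda=\Lambda(n)$, the operator $\partial_t-\Delta_L$ has a bounded inverse in the corresponding weighted norms. As long as $w\le1$, the term $Q$ is a small perturbation. This is carried out in section \ref{sec:existence}. The outside tools are harmonic coordinates and linear Schauder theory, which are recalled in section \ref{sec:local}. Theorem \ref{thm:doubling} is the case of constant $K$, see section \ref{sec:doubling}.

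The ingredients have precedents. The weight $w$ is a pointwise version of the summands in He's barrier functions. Fixed point arguments for the Ricci--DeTurck equation are well established over backgrounds of bounded curvature; see Koch and Lamm \cite{KL}, Bahuaud \cite{Bah}, who uses weighted H\"older spaces, and Cai and Wang \cite{CaiW}, who treat the equation above without an injectivity radius bound. Improving a weighted supremum by a fixed factor at the curvature scale is an idea found in the semi-local maximum principle of Bamler and Kleiner \cite{BK}. Our contribution is the observation, Lemma \ref{lem:max}, that condition (ii) makes the linear estimate uniform even though the background curvature is unbounded.

Since the decay of the solution is built into the function space, a short local argument in section \ref{sec:transfer} also yields the third theorem of \cite{He}.

\begin{thm}[He]\label{thm:transfer}
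Let $(M^n,g)$ be complete and noncompact, $p\in M$, $r=1+d(\cdot,p)$ and $\alpha>0$. Assume that outside a compact set $\Omega_0$,
\[
|Rm|\le r^2,\qquad|\nabla^mRic|\le r^{2+m}e^{-\alpha r^2},\quad m=0,1,2.
\]
Then there is a complete Ricci flow on $M\times[0,T_1]$ starting from $g$, along which
\[
|\nabla^mRic|\le C_1r^{2+m}e^{-C_2r^2},\quad m=0,1,2.
\]
The positive constants $T_1,C_1,C_2$ depend only on $n$, $\alpha$ and bounds for $r$, $|Rm|$, $|\nabla Ric|$, $|\nabla^2Ric|$ on $\Omega_0$.
\end{thm}

\section{Consequences of bounded $\nabla Ric$}\label{sec:local}

Manifolds are smooth, connected and of dimension $n\ge2$. The letters $C,c$ denote positive constants that depend only on $n$. Norms, distances and covariant derivatives refer to the initial metric $g$ unless another metric is indicated. All three theorems will be reduced by scaling to the following situation, in which $\epsilon=\epsilon(n)\in(0,1]$ will be fixed in section \ref{sec:deturck}.

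\begin{assumption}\label{ass}
The manifold $(M,g)$ is complete and $K:M\to[1,\infty)$ is a function. Writing $B_x$ for the closed ball of radius $K(x)^{-1/2}$ about $x$, we require:

(a) $|K(y)-K(x)|\le1$ for all $x\in M$ and $y\in B_x$;

(b) $|Rm|\le K$;

(c) $|\nabla^mRic|\le\epsilon e^{-K}$ for $m=0,1$.
\end{assumption}

This assumption is in force until the end of section \ref{sec:deturck}. The function $K$ is never differentiated and need not be continuous. By (a) we have $\frac12K(x)\le K\le2K(x)$ on $B_x$, so $K$ is bounded on compact sets.

Let $D_r\subset\mathbb R^n$ be the closed ball of radius $r$ about $0$. The manifold may be collapsed, so we use charts that need not be injective, as in \cite{PWY}.

\begin{lem}\label{lem:chart}
For each $x\in M$ there is a smooth local diffeomorphism $\varphi_x:D_2\to B_x$ with $\varphi_x(0)=x$ such that $G=K(x)\varphi_x^*g$ satisfies
\[
C^{-1}\delta_{ij}\le G_{ij}\le C\delta_{ij},\qquad\|G_{ij}\|_{C^{2,1/2}(D_2)}\le C.
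\]
\end{lem}

\begin{proof}
For the metric $K(x)g$, the ball $B_x$ has radius $1$, and on it $|Rm|\le2$ and $|\nabla Ric|\le1$. Thus $\exp_x$ is a local diffeomorphism on the unit ball of $T_xM$, and we pull the metric back to that ball. We apply the theorem of Jost and Karcher \cite{JK}, \cite[\S2.8]{Jost}: if a unit geodesic ball is a diffeomorphic image under the exponential map at its center and has sectional curvatures in $[-2,2]$, then there are harmonic coordinates about the center, ranging over some $D_{c}$, in which the metric and its inverse are bounded by $C$ in $C^{1,1/2}$. In these coordinates
\[
G^{ab}\partial_a\partial_bG_{ij}=-2R_{ij}+G^{-1}*G^{-1}*\partial G*\partial G.
\]
The right side is bounded in $C^{1/2}$, so the interior elliptic Schauder estimate bounds $G$ in $C^{2,1/2}(D_{c/2})$. Finally we dilate $D_{c/2}$ to $D_2$.
\end{proof}

In the chart $\varphi_x$ we use the variables $z\in D_2$ and $s=K(x)t$. We take components of tensors in the frame $K(x)^{1/2}\partial/\partial z^i$, whose Gram matrix is $G_{ij}$. Then $K(x)^{-1}\partial_t=\partial_s$ and $K(x)^{-1/2}\nabla=\partial+\Gamma$, with $\Gamma$ bounded in $C^{1,1/2}$.

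On space-time domains, $C^{1/2}$ is the H\"older space for the parabolic distance $|z-z'|+|s-s'|^{1/2}$. The $C^{2+1/2}$ norm of $u$ is the sum of the $C^{1/2}$ norms of $u,\partial u,\partial^2u,\partial_su$. We recall the local parabolic estimate, see \cite[Chapters IV and VII]{LSU}.

\begin{lem}[Schauder estimate]\label{lem:schauder}
For $\tau>0$ and $s_0\in[0,\tau]$ put
\begin{align*}
Z&=D_2\times\{s\in[0,\tau]:|s-s_0|\le1\},\\
Z'&=D_1\times\{s\in[0,\tau]:|s-s_0|\le\tfrac12\}.
\end{align*}
Let $\mathcal P=\partial_s-a^{ij}\partial_i\partial_j-b^i\partial_i-b^0$ act on vector-valued functions, where the $a^{ij}$ are scalar and uniformly elliptic, $b^i,b^0$ are matrices, and all coefficients lie in $C^{1/2}(Z)$. If $u\in C^{2+1/2}(Z)$, and either $s_0\ge1$ or $u(\cdot,0)=0$, then
\[
\|u\|_{C^{2+1/2}(Z')}\le C_*\big(\|\mathcal Pu\|_{C^{1/2}(Z)}+\sup_Z|u|\big).
\]
Here $C_*$ depends only on the dimensions, the ellipticity, the norms of the coefficients and a positive lower bound for $\tau$.
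\end{lem}

To avoid comparing different charts, we measure H\"older continuity intrinsically. For a tensor field $f$ on $M\times[0,T]$ set
\[
[f](x,t)=|f(x,t)|+\sup\frac{|f(x,t)-\Pi_\sigma f(y,t')|}{\delta^{1/2}}.
\]
Here $\Pi_\sigma$ is parallel transport along a curve $\sigma$ from $y$ to $x$, and the supremum runs over all $y,t',\sigma$ for which
\[
0<\delta:=K(x)^{1/2}\big(\operatorname{length}(\sigma)+|t-t'|^{1/2}\big)\le1.
\]
As for any H\"older norm, $[f_1*f_2]\le C[f_1][f_2]$, where $*$ denotes a contraction.

Let $P=B_x\times\{t'\in[0,T]:K(x)|t'-t|\le1\}$, and let $Z,Z'$ be the above cylinders in the chart $\varphi_x$, with $s_0=K(x)t$ and $\tau=K(x)T$. Then
\begin{equation}\label{eq:compare}
\|f\|_{C^{1/2}(Z)}\le C\sup_P\,[f],\qquad
[f](x,t)\le C\big(\|f\|_{C^{1/2}(Z')}+\sup_P|f|\big).
\end{equation}
Indeed, difference quotients at separation at least $c$ are bounded by $C\sup_P|f|$. At smaller separation, we take for $\sigma$ the image of a coordinate segment to prove the first inequality, and we lift $\sigma$ to a curve in $D_1$ ending at $0$ to prove the second. In both cases the matrix of $\Pi_\sigma$ is within $C\delta$ of the identity, because $\Gamma$ is bounded.

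Lemma \ref{lem:chart} and \eqref{eq:compare} give the first of the following bounds. The second follows by integrating $\nabla Ric$ along $\sigma$:
\begin{equation}\label{eq:data}
[Rm]\le CK,\qquad[Ric]\le C\epsilon e^{-K}.
\end{equation}

\section{Existence of Ricci flows on complete manifolds}\label{sec:existence}

\subsection{Weighted estimates for the linearized flow}

Let $L=\partial_t-\Delta_L$, where $\Delta_Lu=\Delta u+Rm*u$ is the Lichnerowicz Laplacian of $g$ on symmetric $2$-tensors. By (a), (b) and Lemma \ref{lem:chart} there is $C_0=C_0(n)\ge2e$ such that in every chart $\varphi_x$,
\begin{equation}\label{eq:C0}
|\Delta_Lu-\Delta u|\le C_0K(x)|u|,\qquad e\,\Delta|z|^2\le C_0K(x).
\end{equation}
We now fix
\[
\Lambda=3C_0,\qquad T=\frac1{2\Lambda},\qquad w(x,t)=e^{(\Lambda t-1)K(x)}.
\]
For $t\in[0,T]$ and $y\in B_x$ we have
\begin{equation}\label{eq:w}
e^{-K}\le w\le e^{-K/2},\qquad w(y,t)\le e\,w(x,t),\qquad\int_0^TKw\,dt\le1.
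\end{equation}
Moreover $w\le e^{1+\Lambda}w(x,t)$ on the set $P$ of \eqref{eq:compare}.

\begin{lem}\label{lem:max}
Let $\Omega$ be $M$ or a compact smooth domain in $M$. Let $u$ be a symmetric $2$-tensor, locally $C^{2+1/2}$ on $\Omega\times[0,T]$, which vanishes at $t=0$ and on $\partial\Omega$. If $|Lu|\le FKw$ for a constant $F\ge0$, and $\mu:=\sup|u|/w$ is finite, then $\mu\le F$.
\end{lem}

\begin{proof}
Fix $x\in\Omega$. On the compact set $(D_1\cap\varphi_x^{-1}(\Omega))\times[0,T]$ consider
\[
v(z,t)=\frac{|u|(\varphi_x(z),t)}{w(x,t)}-e\mu|z|^2.
\]
We have $v\le0$ where $t=0$, where $\varphi_x(z)\in\partial\Omega$, and, by \eqref{eq:w}, where $|z|=1$. Suppose the maximum of $v$ is positive. At a maximum point $u\ne0$, so Kato's inequality, \eqref{eq:C0} and the bound $|Lu|\le2eFK(x)w(x,t)$ give
\[
0\le\frac{(\partial_t-\Delta)v}{K(x)}\le(C_0-\Lambda)\frac{|u|}{w(x,t)}+C_0F+C_0\mu.
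\]
Since $\Lambda=3C_0$, at this point $v\le|u|/w(x,t)\le(F+\mu)/2$. Hence in every case $v\le(F+\mu)/2$ throughout. Putting $z=0$ and taking the supremum over $x$ and $t$, we obtain $\mu\le(F+\mu)/2$.
\end{proof}

Define
\[
\|f\|_j=\sup_{M\times[0,T]}\frac{[f]}{K^{j/2}w},\qquad
\|u\|_X=\|u\|_0+\|\nabla u\|_1+\|\nabla^2u\|_2+\|\partial_tu\|_2.
\]
Let $X$ be the Banach space of symmetric $2$-tensors $u$, locally $C^{2+1/2}$ on $M\times[0,T]$, with $u(\cdot,0)=0$ and $\|u\|_X<\infty$. Let $Y$ be the space of symmetric $2$-tensors $f$ with $\|f\|_Y:=\|f\|_2<\infty$.

\begin{lem}\label{lem:inverse}
For every $f\in Y$ there is a unique $u\in X$ with $Lu=f$, and $\|u\|_X\le C\|f\|_Y$.
\end{lem}

\begin{proof}
Uniqueness is Lemma \ref{lem:max} with $\Omega=M$ and $F=0$. For existence, let $\|f\|_Y=1$. Exhaust $M$ by compact smooth domains $\Omega_j$, taking $\Omega_j=M$ if $M$ is closed. Choose any smooth functions $0\le\chi_j\le1$ supported in the interior of $\Omega_j$ and equal to $1$ on $\Omega_{j-1}$. The linear problem $Lu_j=\chi_jf$ on $\Omega_j\times[0,T]$, with zero initial and boundary values, has a $C^{2+1/2}$ solution, since its right side is $C^{1/2}$ and vanishes near $\partial\Omega_j$ \cite[Chapter VII]{LSU}. On this compact set $w$ has a positive lower bound, so Lemma \ref{lem:max} applies and gives $|u_j|\le w$.

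In the chart $\varphi_x$ the operator $K(x)^{-1}L$ satisfies the hypotheses of Lemma \ref{lem:schauder} with dimensional bounds, and $\tau\ge T$. As soon as $B_x\subset\Omega_{j-1}$, that lemma and the first inequality in \eqref{eq:compare} yield
\[
\|u_j\|_{C^{2+1/2}(Z')}\le C\sup_P\Big(\frac{[f]}{K(x)}+w\Big)\le Cw(x,t).
\]
By Arzel\`a--Ascoli, a subsequence converges locally to a solution $u$ of $Lu=f$, $u(\cdot,0)=0$, which obeys the same estimate at every $(x,t)$. In particular $|\nabla^mu|\le CK^{m/2}w$ for $m\le2$, and $|\partial_tu|\le CKw$. The second inequality in \eqref{eq:compare} now gives $\|u\|_X\le C$.
\end{proof}

\subsection{Lifespan estimate by the Ricci--DeTurck flow}\label{sec:deturck}

\begin{prop}\label{prop:flow}
If $\epsilon=\epsilon(n)$ is small enough, then under Assumption \ref{ass} there is a smooth Ricci flow $g(t)$ on $M\times[0,T]$ with $g(0)=g$ and
\[
\tfrac12g\le g(t)\le2g,\qquad|Rm(g(t))|_{g(t)}(x)\le\tfrac32\sup_{B_x}K\le3K(x).
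\]
\end{prop}

\begin{proof}
\emph{Step 1: Solve the Ricci--DeTurck equation.}
For $\gb=g+h$ put $W^k=\gb^{ab}(\bar\Gamma^k_{ab}-\Gamma^k_{ab})$. With the convention $R_{ij}=g^{ab}R_{iajb}$, the equation $\partial_t\gb=-2Ric(\gb)+\mathcal L_W\gb$ takes the standard form \cite[Lemma 2.1]{Shi}
\begin{equation}\label{eq:deturck}
\begin{split}
\partial_th_{ij}={}&\gb^{ab}\nabla_a\nabla_bh_{ij}-\gb^{ab}g^{pq}(\gb_{ip}R_{jaqb}+\gb_{jp}R_{iaqb})\\
&+(\gb^{-1}*\gb^{-1}*\nabla h*\nabla h)_{ij}.
\end{split}
\end{equation}
In a $g$-orthonormal frame, $\gb^{-1}=I-\gb^{-1}h=I-h+h\gb^{-1}h$. So \eqref{eq:deturck} reads $Lh=-2Ric+Q(h)$, where
\[
Q(h)=\gb^{-1}*h*\nabla^2h+\gb^{-1}*\gb^{-1}*\nabla h*\nabla h+\gb^{-1}*h*h*Rm.
\]

Let $\|h_1\|_X,\|h_2\|_X\le\theta\le c$. Since $w\le1$, we have $[h_i]\le\theta$, and the Neumann series gives $[\gb_i^{-1}]\le C$ and $[\gb_1^{-1}-\gb_2^{-1}]\le C[h_1-h_2]$. Each term of $Q$ contains two factors of $h$, together with either two derivatives or one factor of $Rm$. By the product inequality for $[\,\cdot\,]$ and \eqref{eq:data},
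\[
[Q(h_1)-Q(h_2)]\le C\theta\|h_1-h_2\|_X\,Kw^2.
\]
Using $w^2\le w$ here, and $e^{-K}\le Kw$ in \eqref{eq:data}, we find
\[
\|Q(h_1)-Q(h_2)\|_Y\le C\theta\|h_1-h_2\|_X,\qquad\|Ric\|_Y\le C\epsilon.
\]
By Lemma \ref{lem:inverse}, the map $\Phi(h)=L^{-1}(-2Ric+Q(h))$ satisfies $\|\Phi(0)\|_X\le C'\epsilon$ and is $C'\theta$-Lipschitz on the closed ball of radius $\theta$ in $X$, where $C'=C'(n)$. Take $\theta=2C'\epsilon$, with $\epsilon$ so small that $\theta\le c$ and $C'\theta\le\frac12$. Then $\Phi$ is a contraction of this ball into itself. Its fixed point $h$ solves \eqref{eq:deturck} with $h(\cdot,0)=0$, and
\begin{equation}\label{eq:h}
|\nabla^mh|\le C\epsilon K^{m/2}w,\qquad m=0,1,2.
\end{equation}
In local coordinates, $\partial_th-\gb^{ab}\partial_a\partial_bh$ is a smooth function of $(z,h,\partial h)$. Since $h$ is locally $C^{2+1/2}$ with zero initial value, the usual Schauder bootstrap shows that $h$ is smooth on $M\times[0,T]$.

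\smallskip
\noindent\emph{Step 2: Return to the Ricci flow.}
We have $\bar\Gamma-\Gamma=\gb^{-1}*\nabla h$. Hence the $(1,3)$ curvature tensors of $\gb$ and $g$ differ by at most $C(|\nabla^2h|+|\nabla h|^2)\le C\epsilon Kw$. With (b), (c) and \eqref{eq:h} this gives
\begin{equation}\label{eq:curv}
|W|\le C\epsilon K^{1/2}w,\quad|Ric(\gb)|_{\gb}\le C\epsilon Kw,\quad|Rm(\gb)|_{\gb}\le(1+C\epsilon)K.
\end{equation}
Consider an integral curve of $-W$ which passes through $x$ at some time. By \eqref{eq:w}, as long as it remains in $B_x$, forward or backward in time, its length is at most
\[
C\epsilon K(x)^{1/2}\int_0^Tw(x,t)\,dt\le C\epsilon K(x)^{-1/2}.
\]
For small $\epsilon$ it therefore stays in the compact set $B_x$ and is defined on all of $[0,T]$. So $-W$ generates diffeomorphisms $\psi_t$ of $M$ with $\psi_0=\mathrm{id}$ and $\psi_t(x)\in B_x$. The metrics $g(t)=\psi_t^*\gb(t)$ satisfy
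\[
\partial_tg(t)=\psi_t^*(\partial_t\gb-\mathcal L_W\gb)=-2Ric(g(t)),\qquad g(0)=g.
\]
For small $\epsilon$, the curvature bound follows from \eqref{eq:curv} at the point $\psi_t(x)$. In the same way \eqref{eq:curv} and \eqref{eq:w} give $\int_0^T|Ric(g(t))|_{g(t)}(x)\,dt\le C\epsilon$. Hence $e^{-C\epsilon}g\le g(t)\le e^{C\epsilon}g$, and we choose $\epsilon$ so that $e^{C\epsilon}\le2$.
\end{proof}

\subsection{Proof of the existence theorem}

From now on $\epsilon$ is the constant of Proposition \ref{prop:flow}. It remains to rescale.

\begin{lem}\label{lem:scale}
Let $(M,g)$ be complete, $k:M\to(0,\infty)$, $a>0$, $b\ge1$ and $\gamma\ge0$. Suppose that
\[
|Rm|\le k,\qquad|\nabla^mRic|\le bk^{1+m/2}e^{-ak}\quad(m=0,1),
\]
and that $|k(x)-k(y)|\le\gamma$ whenever $d(x,y)\le k(x)^{-1/2}$. Put
\[
N=1+\frac{eb}{\epsilon},\qquad\lambda=\max\Big\{\gamma,\frac Na\Big\},\qquad K=\max\Big\{1,\frac k\lambda\Big\}.
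\]
Then $(M,\lambda g)$ and $K$ satisfy Assumption \ref{ass}. If the hypothesis on $Ric$ also holds for $m=2$, then so does (c).
\end{lem}

\begin{proof}
The ball $B_x$ of $\lambda g$ has $g$-radius $(\lambda K(x))^{-1/2}\le k(x)^{-1/2}$, so (a) follows from $\lambda\ge\gamma$. Condition (b) is immediate. Put $\xi=k/\lambda$. For $m\le2$ and $q\ge1$ one has $\xi^{1+m/2}e^{-q\xi}\le1/q$. Taking $q=N-1$, we get
\[
|\nabla^mRic|_{\lambda g}\le b\,\xi^{1+m/2}e^{-N\xi}\le\frac{b}{N-1}e^{-\xi}=\epsilon e^{-1-\xi}\le\epsilon e^{-K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $g$ is not flat, so that $k(x)=\rho_x^{-2}$ is positive. Definition \ref{def:rho} gives $|Rm|\le k$ and $|\nabla^mRic|\le(n-1)k^{1+m/2}$ for $m=0,1$. Thus the exponential in (i) may be replaced by
\[
\min\{1,e^{\beta-\alpha k}\}\le e^{(\beta-\alpha k)/(1+\beta)}\le e^{1-ak},\qquad a=\frac{\alpha}{1+\beta}.
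\]
By (ii), Lemma \ref{lem:scale} applies with $b=e(n-1)$, and then $N$ depends only on $n$. Apply Proposition \ref{prop:flow} to $\lambda g$ and scale back. The resulting Ricci flow exists up to time $T/\lambda\ge(T/N)\min\{a,1/\gamma\}$. It satisfies $\frac12g\le g(t)\le2g$, so it is complete, and its curvature is at most $3\lambda K$.

Finally, (a) forces $K$ to grow at most quadratically. In the metric $\lambda g$, walk along a minimal geodesic from a fixed point $p$ to $x$, taking from each point $y$ reached a step of length $K(y)^{-1/2}$, except that the last step may be shorter. Finitely many steps suffice, because $K$ is bounded on the geodesic. The step from $y$ increases $\sqrt K$ by at most $\sqrt{K(y)+1}-\sqrt{K(y)}\le\frac12K(y)^{-1/2}$. Summing,
\[
\sqrt{K(x)}\le\sqrt{K(p)}+\tfrac12\big(d_{\lambda g}(p,x)+1\big).\qedhere
\]
\end{proof}

\section{Doubling time on compact manifolds}\label{sec:doubling}

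\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Let $N$ be the constant of Lemma \ref{lem:scale} for $b=n-1$. If $A\kappa\le N$, then $\max\{A,1/\kappa\}\le N/\kappa$, and Hamilton's bound $c/\kappa$ suffices. If $A\kappa>N$, then $\max\{A,1/\kappa\}=A$. Use Lemma \ref{lem:scale} with $k\equiv\kappa$, $a=A$ and $\gamma=0$, so that $\lambda=N/A$ and $K\equiv\kappa/\lambda$. After scaling back, Proposition \ref{prop:flow} gives a Ricci flow with $|Rm|\le\frac32\kappa$ up to time $TA/N$. On a closed manifold the Ricci flow is unique \cite{Ham}, so the theorem follows.
\end{proof}

\section{Transfer rate}\label{sec:transfer}

The decay of $Ric$ itself is contained in \eqref{eq:curv}. For its derivatives we use the linear equation satisfied by $Ric$. Only a $C^2$ bound on the initial Ricci tensor is available, so we subtract a Taylor polynomial before applying the Schauder estimate.

\begin{prop}\label{prop:decay}
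If Assumption \ref{ass} holds, with (c) valid also for $m=2$, then the flow of Proposition \ref{prop:flow} satisfies
\[
|\nabla_{g(t)}^mRic(g(t))|_{g(t)}\le CK^{1+m/2}e^{-K/2},\qquad m=0,1,2.
\]
\end{prop}

\begin{proof}
Since $\psi_t(x)\in B_x$, it is enough to prove this for $\gb(t)$. Fix $x$ and put $\eta=e^{-K(x)/2}$. Consider $\hat g=K(x)\varphi_x^*\gb$ on $D_2$, with time $s=K(x)t$, and let $\hat W=K(x)^{-1}\varphi_x^*W$ and $S=Ric(\hat g)$. Along a Ricci flow one has $\partial_tRic=\Delta_LRic$ \cite{Ham}. Therefore
\[
\mathcal PS=0,\qquad\mathcal P=\partial_s-\hat\Delta_L-\mathcal L_{\hat W}.
\]
The coefficients of $\mathcal P$ involve at most two derivatives of $G$ and $h$. By Lemma \ref{lem:chart}, \eqref{eq:compare} and $\|h\|_X\le C\epsilon$, they are bounded by $C$ in $C^{1/2}$, and so is $\partial_s\hat g$. By \eqref{eq:curv} and (c), the coordinate components of $S$ satisfy $|S|\le C\eta$ and $\|S(\cdot,0)\|_{C^2(D_2)}\le C\eta$.

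Let $\ell(z)$ be the first-order Taylor polynomial of $S(\cdot,0)$ at $0$, and put $v=S-\ell$. Then
\[
|v|\le C\eta,\qquad|v(z,0)|\le C\eta|z|^2,\qquad\|\mathcal Pv\|_{C^{1/2}}=\|\mathcal P\ell\|_{C^{1/2}}\le C\eta.
\]
Where $v\ne0$, Kato's inequality gives
\[
(\partial_s-\hat\Delta-\hat W)|v|_{\hat g}\le C(|v|+|\mathcal Pv|)\le C\eta.
\]
Choose first $C'$ and then $C''$ large, depending on $n$. Then $\eta(C'|z|^2+C''s)$ dominates $|v|_{\hat g}$ at $s=0$ and at $|z|=2$, and is a strict supersolution of this inequality. Hence $|v|\le C\eta(|z|^2+s)$.

Given $s_0\in(0,K(x)T]$, put $R=\min\{1,\sqrt{s_0}\}$. Our two bounds on $v$ show that $|v|\le C\eta R^2$ on $D_{2R}\times[s_0-R^2,s_0]$. Dilate this cylinder parabolically to $D_2\times[0,1]$. The coefficient bounds persist, and the right side $\mathcal Pv$ acquires a factor $R^2$. Lemma \ref{lem:schauder}, applied at the final time, gives
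\[
R|\partial v|(0,s_0)+R^2|\partial^2v|(0,s_0)\le C\eta R^2.
\]
Thus $|\hat\nabla^mS|(0,s_0)\le C\eta$ for $m\le2$. Undoing the scaling by $K(x)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Since $\Omega_0$ is compact, there is $b\ge1$ such that $|Rm|\le br^2$ and $|\nabla^mRic|\le br^{2+m}e^{-\alpha r^2}$, $m=0,1,2$, on all of $M$. Let $k=br^2$. If $d(x,y)\le k(x)^{-1/2}$, then $|r(x)-r(y)|\le1/r(x)$, and so $|k(x)-k(y)|\le3b$. Hence Lemma \ref{lem:scale} applies with $a=\alpha/b$ and $\gamma=3b$, including the case $m=2$. Propositions \ref{prop:flow} and \ref{prop:decay} give, after scaling back, a complete Ricci flow up to time $T_1=T/\lambda$ along which
\[
|\nabla^mRic|\le C(\lambda K)^{1+m/2}e^{-K/2},\qquad m=0,1,2.
\]
Because $br^2\le\lambda K\le(\lambda+b)r^2$, this is the required estimate, with $C_2=b/(2\lambda)$.
\end{proof}

\begin{thebibliography}{99}

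\bibitem{Bah} E.~Bahuaud, \emph{Ricci flow of conformally compact metrics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 813--835.

\bibitem{BK} R.~H.~Bamler and B.~Kleiner, \emph{Uniqueness and stability of Ricci flow through singularities}, Acta Math. \textbf{228} (2022), 1--215.

\bibitem{CW} E.~Cabezas-Rivas and B.~Wilking, \emph{How to produce a Ricci flow via Cheeger--Gromoll exhaustion}, J. Eur. Math. Soc. \textbf{17} (2015), 3153--3194.

\bibitem{CaiW} J.-B.~Cai and B.~Wang, \emph{The Ricci-DeTurck flow on complete manifolds}, arXiv:2603.22834.

\bibitem{DeT} D.~M.~DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{GT} G.~Giesen and P.~M.~Topping, \emph{Existence of Ricci flows of incomplete surfaces}, Comm. Partial Differential Equations \textbf{36} (2011), 1860--1880.

\bibitem{Ham} R.~S.~Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

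\bibitem{He} F.~He, \emph{Existence, lifespan and transfer rate of Ricci flows on manifolds with small Ricci curvature}, arXiv:1604.07923.

\bibitem{Hoc} R.~Hochard, \emph{Short-time existence of the Ricci flow on complete, non-collapsed $3$-manifolds with Ricci curvature bounded from below}, arXiv:1603.08726.

\bibitem{Jost} J.~Jost, \emph{Harmonic mappings between Riemannian manifolds}, Proc. Centre Math. Anal. \textbf{4}, Australian National University, Canberra, 1984.

\bibitem{JK} J.~Jost and H.~Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. \textbf{40} (1982), 27--77.

\bibitem{KL} H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--235.

\bibitem{LSU} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Transl. Math. Monogr. \textbf{23}, Amer. Math. Soc., Providence, 1968.

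\bibitem{Pea} L.~T.~Peachey, \emph{Complete Riemannian manifolds admitting no complete Ricci flow}, arXiv:2612.26535.

\bibitem{PWY} P.~Petersen, G.~Wei and R.~Ye, \emph{Controlled geometry via smoothing}, Comment. Math. Helv. \textbf{74} (1999), 345--363.

\bibitem{Shi} W.-X.~Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem{Xu} G.~Xu, \emph{Short-time existence of the Ricci flow on noncompact Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5605--5654.

\bibitem{Yang} D.~Yang, \emph{Convergence of Riemannian manifolds with integral bounds on curvature. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 77--105.

\end{thebibliography}

\end{document}
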